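\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[An elementary proof of $p$-angulated Conway--Coxeter]{An elementary proof of the $p$-angulated Conway--Coxeter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen used Hecke groups and tilings of the hyperbolic plane to prove that $p$-angulations of polygons are in bijection with frieze patterns of type $\Lambda_p$. We prove this by a short induction on one diagonal of the pattern. The last place where the diagonal grows by a factor of at least $2\cos(\pi/p)$ marks a $p$-gon which can be removed. We also recover their injection from arbitrary polygon dissections to frieze patterns.
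\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The arrays studied in this note go back to Coxeter \cite{C}.

\begin{Definition}
Given an integer $n \geqslant 0$, a {\em frieze pattern of width $n$} is an array of bi-infinite staggered rows, numbered $0, \ldots, n+3$ from the bottom, subject to two conditions.
\begin{enumerate}
\item All entries in rows $0$ and $n+3$ equal $0$, all entries in rows $1$ and $n+2$ equal $1$, and the remaining entries are positive reals.
\item We have $ad-bc=1$ whenever four neighbouring entries form a diamond
$\begin{smallmatrix} & b & \\ a & & d \\ & c & \end{smallmatrix}$.
\end{enumerate}
The {\em quiddity row} is row $2$.
\end{Definition}

\begin{Definition}
For an integer $p \geqslant 3$, put $\lambda_p = 2\cos(\pi/p)$. As in \cite{HJ}, a frieze pattern has {\em type $\Lambda_p$} when each entry of its quiddity row lies in $\mathbb{Z}\lambda_p$.
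\end{Definition}

A {\em dissection} of a convex polygon is a set of diagonals no two of which cross. It cuts the polygon into {\em cells}, and is called a {\em $p$-angulation} when all cells are $p$-gons. Polygons have numbered vertices and patterns have fixed coordinates, so we do not identify rotated dissections or translated patterns.

We will prove the two theorems of Holm and J\o rgensen \cite{HJ}. The case $p=3$ of the first is the theorem of Conway and Coxeter \cite{CC}.

\begin{TheoremA}
For all $p \geqslant 3$ and $n \geqslant 0$, the map $D \mapsto F_D$ of Construction~\ref{con:F} restricts to a bijection from the $p$-angulations of the $(n+3)$-gon to the frieze patterns of width $n$ and type $\Lambda_p$.
\end{TheoremA}

\begin{TheoremB}
Construction~\ref{con:F} defines an injective map $D \mapsto F_D$ from the dissections of the $(n+3)$-gon to the frieze patterns of width $n$. If the cells of $D$ have $p_1, \ldots, p_s$ vertices, then the entries of $F_D$ are algebraic integers of $\mathbb{Q}(\lambda_{p_1}, \ldots, \lambda_{p_s})$.
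\end{TheoremB}

\begin{Construction}[{\cite[Construction 0.3]{HJ}}]
\label{con:F}
Number the vertices of the polygon cyclically by the integers modulo $N = n+3$. Given a dissection $D$ and $j \in \mathbb{Z}$, set
\[
  c_j(D) = \sum_{Q \ni j} \lambda_{|Q|},
\]
where $Q$ runs through the cells at the vertex $j$, and $|Q|$ is the number of vertices of $Q$. Then $F_D$ is the frieze pattern of width $n$ with quiddity row $(c_j(D))_{j \in \mathbb{Z}}$. Its existence is part of Theorem B.
\end{Construction}

The proof in \cite{HJ} passes to functions on polygons satisfying the Ptolemy relations, and obtains Theorem B by gluing such functions. For Theorem A it turns a pattern into a relation in a Hecke group, and then into a closed path in the associated tiling of the hyperbolic plane, using results of Short and Walker \cite{SW}. The proof below needs none of this, nor the periodicity or glide symmetry of frieze patterns. It rests on a three-term recurrence and the signs of the numbers $\sin(k\pi/p)$, and it quotes no result from the literature.

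The plan is that of Conway and Coxeter: find an ear, remove it, and use induction. For $p=3$, an ear is detected by a largest entry on a diagonal of the pattern. For general $p$ one has to find $p-2$ {\em consecutive} quiddity entries equal to $\lambda_p$, while a largest entry supplies only one of them. Our contribution is Lemma~\ref{lem:ear}, which makes a different extremal choice. If $x_0, x_1, \ldots, x_N$ is a diagonal, then an ear starts at the {\em last} index $a$ with $x_{a+1} \geqslant \lambda_p x_a$.

The other ingredients have precedents. The closest is the labelling rule of Cuntz, Holm, and J\o rgensen \cite[Algorithm 4.1]{CHJ}, which extends that of Broline, Crowe, and Isaacs \cite{BCI} and agrees with the insertion rule \eqref{equ:y}. In \cite[sec.\ 4]{CHJ} it serves to compute the patterns whose existence is taken from \cite{HJ}; here it serves to construct them. That paper also proves an analogue of Theorem A for infinite patterns. A vector form of the rule is Taha's Stern--Brocot process \cite[Definition 2.1]{T}, and Banaian and Chen \cite[sec.\ 5.3]{BC} study the cutting and gluing of ears on quiddity rows. For $p=3$, insertion and deletion are the subdivision and smoothing of arithmetical structures on paths, see \cite{B+}. Finally, the use of signs in Lemma~\ref{lem:ear} is akin to the classical ping-pong proof that Hecke groups are free products.

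Section~\ref{sec:arches} reduces a pattern to one of its diagonals, and Section~\ref{sec:insertion} describes how a diagonal changes when a cell is attached. Theorems B and A are proved in Sections~\ref{sec:B} and~\ref{sec:A}. Section~\ref{sec:questions} contains two questions.

\section{Frieze patterns and their diagonals}
\label{sec:arches}

Let $F$ be a frieze pattern of width $N-3$. We write its entries as $F(i,j)$ for $0 \leqslant j-i \leqslant N$, with $F(i,j)$ in row $j-i$, so that the diamond rule becomes
\begin{equation}
\label{equ:diamond}
  F(i,j)F(i+1,j+1) - F(i,j+1)F(i+1,j) = 1
  \qquad (0 < j-i < N).
\end{equation}
The $j$th entry of the quiddity row is $F(j-1,j+1)$.

\begin{Definition}
An {\em arch of length $N \geqslant 2$} is a real sequence $(x_0, \ldots, x_N)$ with
\[
  x_0 = x_N = 0, \qquad x_1 = x_{N-1} = 1, \qquad x_j > 0 \quad (0<j<N).
\]
Its {\em quotients} are the numbers $c_j = (x_{j-1}+x_{j+1})/x_j$ for $0<j<N$.
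\end{Definition}

The quotients determine the arch, since $x_{j+1} = c_jx_j - x_{j-1}$. The only arch of length $2$ is $(0,1,0)$. In a longer arch, all quotients are positive.

The next lemma is standard, cf.\ \cite{C}.

\begin{Lemma}
\label{lem:diagonal}
A frieze pattern $F$ of width $N-3$ is determined by the arch $(F(0,0), \ldots, F(0,N))$. The quotients of this arch are the quiddity entries $F(j-1,j+1)$ for $0<j<N$.
\end{Lemma}

\begin{proof}
Equation~\eqref{equ:diamond} can be solved for $F(i+1,j+1)$ and for $F(i,j)$, since both are non-zero. Starting from a row of zeroes, it therefore computes each of the diagonals $F(i,-)$ and $F(i+1,-)$ from the other. This gives the first claim.

Let $0 \leqslant i \leqslant j-2$ and $j<N$. Equating the left hand sides of \eqref{equ:diamond} at $(i,j-1)$ and at $(i,j)$ gives
\[
  \frac{F(i,j-1)+F(i,j+1)}{F(i,j)} = \frac{F(i+1,j-1)+F(i+1,j+1)}{F(i+1,j)}.
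\]
So the fraction on the left has the same value for $i=0$ as for $i=j-1$, where it equals $F(j-1,j+1)$.
\end{proof}

In particular, a pattern is determined by its quiddity row.

\section{Inserting terms and attaching cells}
\label{sec:insertion}

\begin{Setup}
\label{set:y}
For $p \geqslant 3$, write $\lambda = \lambda_p$ and $s_k = \sin(k\pi/p)/\sin(\pi/p)$. Then $s_{k-1}+s_{k+1} = \lambda s_k$ for all $k$, and
\[
  s_0 = s_p = 0, \qquad s_1 = s_{p-1} = 1, \qquad s_k > 1 \quad (1<k<p-1).
\]
Given $u,w \geqslant 0$, not both zero, put
\begin{equation}
\label{equ:y}
  y_k = s_{k+1}u + s_kw \qquad (0 \leqslant k \leqslant p-1).
\end{equation}
These numbers satisfy
\begin{equation}
\label{equ:ends}
  y_0 = u, \qquad y_1 = w + \lambda u, \qquad y_{p-2} = u + \lambda w, \qquad y_{p-1} = w,
\end{equation}
and for $1 \leqslant k \leqslant p-2$ we have
\begin{equation}
\label{equ:inner}
  y_k > 0, \qquad y_{k-1} + y_{k+1} = \lambda y_k.
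\end{equation}
If $u,w$ are consecutive terms of an arch, then placing $y_1, \ldots, y_{p-2}$ between them is called a {\em $p$-insertion}.
\end{Setup}

\begin{Lemma}
\label{lem:insertion}
A $p$-insertion turns an arch into an arch. The quotient at each new term is $\lambda$. The quotients at $u$ and $w$, where defined, increase by $\lambda$, and all others are unchanged.
\end{Lemma}

\begin{proof}
Equation~\eqref{equ:inner} deals with the new terms. By \eqref{equ:ends}, the right neighbour of $u$ increases by $\lambda u$ and the left neighbour of $w$ increases by $\lambda w$. This gives the claim on the old quotients. It also shows that the neighbour of an end term $0$ remains equal to $1$.
\end{proof}

To start inductions we admit the $2$-gon. It has one dissection, which has no cells and counts as a $p$-angulation for every $p$.

We list the vertices of an $N$-gon as $0,1,\ldots,N$, with $N$ a second name for $0$. When a cell is attached along an edge, we keep the vertex $0$ and renumber the others in cyclic order. Two vertices are {\em joined} if they are the ends of an edge of the polygon or of a diagonal in the dissection.

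\begin{Lemma}
\label{lem:arch}
For each dissection $D$ of the $N$-gon, there is a unique arch $x^D$ with quotients $c_1(D), \ldots, c_{N-1}(D)$. Moreover:
\begin{enumerate}
\item Attaching a $p$-gon along the edge from $a$ to $a+1$ changes $x^D$ by the $p$-insertion between $x^D_a$ and $x^D_{a+1}$.
\item For $0<j<N$ we have $x^D_j \geqslant 1$, with equality precisely when $j$ is joined to $0$.
\item The terms of $x^D$ lie in the ring generated by the numbers $\lambda_{|Q|}$, where $Q$ runs through the cells.
\end{enumerate}
\end{Lemma}

\begin{proof}
Attaching a $p$-gon changes the numbers $c_j(D)$ exactly as a $p$-insertion changes the quotients in Lemma~\ref{lem:insertion}. Every dissection can be built from the edge $\{0,1\}$, viewed as a $2$-gon with arch $(0,1,0)$, by attaching one cell at a time. This proves existence, and (i) follows because quotients determine arches.

We check that (ii) and (iii) survive an attachment. An old vertex keeps its value, and whether it is joined to $0$ does not change. If $u,w \geqslant 1$, then each new term is at least $2$, and no new vertex is joined to $0$. Otherwise $(u,w)$ is $(0,1)$ or $(1,0)$. The new terms, read from the zero term, are then $s_1 = 1$ followed by numbers greater than $1$, and only the first new vertex is joined to $0$. This proves (ii). Part (iii) holds because the recurrence for $s_k$ gives $s_k \in \mathbb{Z}[\lambda_p]$.
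\end{proof}

\section{Proof of Theorem B}
\label{sec:B}

\begin{proof}
Let $D$ be a dissection of the $N$-gon, where $N = n+3$. For each $i \in \mathbb{Z}$, apply Lemma~\ref{lem:arch} with the vertex $i$ in the role of $0$, and call the resulting arch $(F(i,i), \ldots, F(i,i+N))$. The array $F$ has the required zeroes, ones, and positive entries, and
\begin{equation}
\label{equ:recurrence}
  F(i,j+1) = c_j(D)F(i,j) - F(i,j-1) \qquad (0<j-i<N).
\end{equation}
Taking $i=j-1$ shows $F(j-1,j+1) = c_j(D)$.

Fix $i$ and let $W_j$ be the left hand side of \eqref{equ:diamond}. Then $W_{i+1} = 1$. For $i+1<j<i+N$, substituting \eqref{equ:recurrence} for $F(i,j+1)$ and $F(i+1,j+1)$ gives
\[
  W_j = F(i,j-1)F(i+1,j) - F(i,j)F(i+1,j-1) = W_{j-1}.
\]
So \eqref{equ:diamond} holds, and $F$ is the pattern $F_D$ of Construction~\ref{con:F}.

By Lemma~\ref{lem:arch}(ii), a diagonal $\{i,j\}$ with $0 \leqslant i<j<N$ belongs to $D$ if and only if $F_D(i,j)=1$. Hence $D \mapsto F_D$ is injective. The claim on the entries follows from Lemma~\ref{lem:arch}(iii), since $\lambda_p$ is a sum of two roots of unity and thus an algebraic integer.
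\end{proof}

\section{Proof of Theorem A}
\label{sec:A}

Fix $p \geqslant 3$ and write $\lambda = \lambda_p$.

\begin{Lemma}
\label{lem:ear}
Every arch $x$ of length $N \geqslant 3$ with quotients in $\mathbb{Z}\lambda$ arises from a shorter arch by a $p$-insertion.
\end{Lemma}

\begin{proof}
The quotients $c_j$ are positive multiples of $\lambda$. In particular, $x_2 = c_1x_1 \geqslant \lambda x_1$, so there is a largest index $a$ with
\[
  0<a<N \qquad\text{and}\qquad x_{a+1} \geqslant \lambda x_a.
\]
Define $y_0, \ldots, y_{p-1}$ by \eqref{equ:y}, with $u = x_a > 0$ and $w = x_{a+1} - \lambda x_a \geqslant 0$. We claim that
\[
  a+k \leqslant N \quad\text{and}\quad x_{a+k} = y_k
  \qquad (0 \leqslant k \leqslant p-1).
\]
For $k=0,1$ this follows from \eqref{equ:ends}. Suppose that it holds up to $k$, where $1 \leqslant k \leqslant p-2$. Then $x_{a+k} = y_k > 0$, so $a+k<N$, and $c_{a+k} = q\lambda$ for an integer $q \geqslant 1$. By \eqref{equ:inner},
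\[
  x_{a+k+1} = q\lambda y_k - y_{k-1} = (q-1)\lambda x_{a+k} + y_{k+1}.
\]
Since $y_{k+1} \geqslant 0$, the case $q \geqslant 2$ would give $x_{a+k+1} \geqslant \lambda x_{a+k}$, contrary to the choice of $a$. Hence $q=1$ and $x_{a+k+1} = y_{k+1}$, which proves the claim.

Now delete $x_{a+1}, \ldots, x_{a+p-2}$. What remains begins with $0,1$ because $a \geqslant 1$. It also ends with $1,0$. This is clear if $a+p-1<N$. If $a+p-1=N$, then $w=0$, and \eqref{equ:ends} gives $u = y_{p-2} = x_{N-1} = 1$. So what remains is an arch, and the $p$-insertion between $u$ and $w$ restores $x$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $D$ is a $p$-angulation, then $F_D$ has type $\Lambda_p$ by construction. In view of Theorem B, only surjectivity remains.

Every arch with quotients in $\mathbb{Z}\lambda$ has the form $x^D$ for a $p$-angulation $D$, by induction on the length. Indeed, $(0,1,0)$ comes from the $2$-gon. A longer arch arises by a $p$-insertion from a shorter one, by Lemma~\ref{lem:ear}. The shorter arch has quotients in $\mathbb{Z}\lambda$ by Lemma~\ref{lem:insertion}, so it comes from a $p$-angulation. By Lemma~\ref{lem:arch}(i), attaching a $p$-gon to this $p$-angulation gives the required $D$.

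Let $F$ be a frieze pattern of width $n$ and type $\Lambda_p$. By Lemma~\ref{lem:diagonal}, the arch $F(0,-)$ has quotients in $\mathbb{Z}\lambda$. Hence $F(0,-) = x^D = F_D(0,-)$ for a $p$-angulation $D$ of the $(n+3)$-gon, and the same lemma gives $F = F_D$.
\end{proof}

\begin{Remark}
The proof used only the quiddity entries with indices $1, \ldots, n+2$. So a frieze pattern of width $n$ has type $\Lambda_p$ as soon as $n+2$ consecutive entries of its quiddity row lie in $\mathbb{Z}\lambda_p$.
\end{Remark}

\begin{Example}
The proof computes the inverse bijection. Take the pattern of type $\Lambda_4$ in \cite[fig.\ 1]{HJ}. The first line below is one of its diagonals. Each further line is obtained by Lemma~\ref{lem:ear}, with the term $x_a$ underlined.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
  \text{vertex} & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
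  & 0 & 1 & 2\sqrt2 & 3 & \sqrt2 & \underline{3} & 5\sqrt2 & 7 & 2\sqrt2 & 1 & 0 \\
  & 0 & 1 & 2\sqrt2 & 3 & \underline{\sqrt2} & 3 & & & 2\sqrt2 & 1 & 0 \\
  & 0 & \underline{1} & 2\sqrt2 & 3 & \sqrt2 & & & & & 1 & 0 \\
  & 0 & \underline{1} & & & \sqrt2 & & & & & 1 & 0 \\
  & 0 & 1 & & & & & & & & & 0
\end{array}
\]
The first three deletions cut the $10$-gon along $\{5,8\}$, $\{4,9\}$, and $\{1,4\}$. These diagonals form the $4$-angulation.
\end{Example}

\section{Questions}
\label{sec:questions}

\begin{enumerate}
\item Holm and J\o rgensen ask for a description of the image of the map in Theorem B. Lemma~\ref{lem:ear} depends on a single threshold $\lambda_p$. Is there an extremal choice which locates an ear when cells of several sizes are allowed?
\item A diagonal of an infinite frieze pattern need not have a last index as in Lemma~\ref{lem:ear}. Can the argument nevertheless be adapted to the bijection for infinite patterns in \cite{CHJ}?
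\end{enumerate}

\end{document}
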